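\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[proposition]{Question}
\def\BQ{\mathbb Q}
\def\dd{\mathfrak d}
\def\A{\mathcal A}
\def\ad{\operatorname{ad}}
\def\Tr{\operatorname{Tr}}
\def\ot{\otimes}
\def\pa{\partial}

\begin{document}

\title{Derivations of free Lie algebras and trivalent graphs beyond the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the positive degree derivations of a free Lie algebra of fixed rank $n$, with no bound on the degree. We reduce Morita's conjecture on their abelianization to one family of derivations that conjugate a single generator; the conjecture itself is not settled. We also compute their coinvariants on unitrivalent graphs with at least one and at most $n$ loops.
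\end{abstract}

\maketitle

\section{Introduction}

Let $L=\bigoplus_{k\ge1}L_k$ be the free Lie algebra on a rational vector space $V$ with basis $x_1,\dots,x_n$, and let
$$
\dd=\bigoplus_{k\ge 1}\dd_k,\qquad \dd_k=\operatorname{Hom}(V,L_{k+1}),
$$
be the Lie algebra of its derivations of positive degree. It is the target of the Johnson homomorphisms for the automorphism group of a free group, and it contains their target for the mapping class group of a surface with one boundary component.

S. Garoufalidis and H. Nakamura \cite{GN} described by trivalent graphs the symplectic invariants of the quadratic algebras attached to the Torelli Lie algebra and to the Lie algebra $Ham^1$ of formal Hamiltonian vector fields. Both of these Lie algebras are generated in degree one. The algebra $\dd$ is not, because the traces of S. Morita \cite{Mo1,Mo2},
$$
\Tr:\dd_k\to S^kV\qquad(k\ge2),
$$
vanish on commutators. Let $E_k$ be the kernel of the induced map $(\dd/[\dd,\dd])_k\to S^kV$. {\em Morita's conjecture} (see \cite{Sa}) says that $E_k=0$ for all $k\ge2$ when $n\ge3$. M. Kassabov \cite{Ka} proved this for $k\le n(n-1)$; see also \cite{Mo2,MSS}. N. Enomoto and T. Satoh \cite{ES} proved the analogue for free metabelian Lie algebras of rank at least $4$.

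The results of \cite{GN} and \cite{Ka} are stable: the rank has to grow with the degree. Our aim is to obtain statements in which it does not. Following \cite{Ka}, define a linear map $A:S^kV\to\dd_k$ by $A(y^k)(x)=(\ad y)^kx$ for $x,y\in V$. For $q\in L$, let $\tau_q\in\dd$ be given by
$$
\tau_q(x_1)=[q,x_1],\qquad \tau_q(x_i)=0\quad(i\ne1).
$$
Let $I$ be the ideal of $L$ generated by $[x_2,x_3]$.

\begin{theorem}
\label{thm.1}
Let $n\ge3$. For every $k\ge2$, the map $q\mapsto\tau_q$ induces a surjection
$$
I_k\longrightarrow E_k.
$$
The Lie algebra $\dd$ is generated by $\dd_1$, the spaces $A(S^kV)$ for $k\ge2$, and the $\tau_q$ for $q\in I$.
\end{theorem}

Thus Morita's conjecture holds in rank $n$ if and only if $\tau_q$ is a sum of commutators for every $q\in I$. We have not been able to prove this last statement. Theorem \ref{thm.1} is therefore only a reduction, and it does not enlarge the range of degrees in which the conjecture is known.

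The proof rests on a computation of the coinvariants of $\dd$ in the $r$-th tensor power of the tensor algebra of $V$. The answer for $r\le n$ is simple in all degrees, and this bound on $r$ is sharp (Proposition \ref{prop.tensor}). The same computation applies to graphs. Let $\A_\ell(V)$ be the space spanned by connected vertex-oriented unitrivalent graphs with first Betti number $\ell$, whose legs are labeled multilinearly by $V$, modulo the $AS$ and $IHX$ relations. A derivation acts by replacing each leg in turn by the rooted trees that represent the image of its label. Let $CL$ be the span of the graphs in which two legs meet at a vertex. Dividing by $CL$ makes adjacent legs commute, as in the work of G. Kuperberg on knot orientation \cite{Ku}.

\begin{theorem}
\label{thm.2}
If $1\le\ell\le n$, then in every degree
$$
H_0(\dd;\A_\ell(V))=\A_\ell(V)/CL .
$$
\end{theorem}

Here the required rank depends on the number of loops and not on the number of legs.

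Several ingredients are borrowed. To compute coinvariants, we make generic arguments into coordinates. This is the classical method for studying invariant differential operators, cf. \cite{Ki}, applied here to formal Lie series. The derivations $\tau_q$ are of the type studied by Y. Ihara \cite{Ih}. Identity \eqref{eq.kas} below is taken from \cite{Ka}, and the encoding of graphs by tensor powers of the tensor algebra follows J. Conant and M. Kassabov \cite{CK}.

\section{A reduction of Theorem \ref{thm.1}}

\subsection{Derivations and tensors}

Write $L'=[L,L]$ and $L''=[L',L']$. Let $T=U(L)$ be the tensor algebra and $S$ the symmetric algebra of $V$. We denote by $w\cdot u$ the adjoint action of $w\in T$ on $u\in L$. A derivation $D$ of $L$ extends to $T$, and
$$
D(w\cdot u)=(Dw)\cdot u+w\cdot Du.
$$

For $u\in L$ and $\eta\in V^*$, let $u\pa_\eta$ be the derivation sending $x\in V$ to $\eta(x)u$. When $z$ is a member of a chosen basis, $u\pa_z$ refers to the dual basis vector, and we write $u\pa_i$ for $u\pa_{x_i}$. Evaluation on the generators gives
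\begin{equation}
\label{eq.br}
[D,u\pa_\eta]=(Du)\pa_\eta-\sum_j\big((u\pa_\eta)(Dx_j)\big)\pa_j .
\end{equation}
If $u$ lies in an ideal of $L$, then $u\pa_\eta$ maps all of $L$ into that ideal.

The trace is the $GL(V)$-equivariant linear map defined as follows. Write $u=\sum_iu_ix_i$ in $T$. Then $\Tr(u\pa_i)$ is the image of $u_i$ in $S$. For $k\ge2$ and $q\in I$ we have
\begin{equation}
\label{eq.tr}
\Tr A(y^k)=(n-1)y^k,\qquad \Tr\tau_q=0 .
\end{equation}
The first formula is seen in a basis containing $y$. For the second, put $v=[x_2,x_3]$. Then $q\in TvT$, and no word of $v$ ends in $x_1$, so $q_1\in TvT$. Hence $[q,x_1]_1=q-x_1q_1$ maps to zero in $S$.

The following statements are proved in Section \ref{sec.3}.

\begin{proposition}
\label{prop.tensor}
(a) Let $1\le r\le n$ and $\dd^{(r)}=L'\pa_1\oplus\dots\oplus L'\pa_r$. Then
$$
\dd^{(r)}\,T^{\ot r}=\dd\,T^{\ot r}=\ker(T^{\ot r}\to S^{\ot r}).
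$$
(b) Let $r>n\ge2$. For every $d\ge1$, the part of $H_0(\dd;T^{\ot r})$ of degree $n(2d-1)$ has dimension at least $\dim L_d$.
\end{proposition}

\noindent
So the coinvariants grow polynomially for $r\le n$ and exponentially for $r>n$. The case $r=1$ of (a) says that
\begin{equation}
\label{eq.one}
T=(L'\pa_1)\,T+\operatorname{span}\{y^k: y\in V,\ k\ge0\}.
\end{equation}

For the rest of this section let $n\ge3$, and consider the graded subspace
$$
N=\dd_1+[\dd,\dd]+\sum_{k\ge2}A(S^kV)+\{\tau_q:q\in I\}\ \subset\ \dd.
$$

\begin{corollary}
\label{cor.met}
For all $x,x',y\in V$, $\eta\in V^*$ and $k\ge0$, the derivation $\big((\ad y)^k[x,x']\big)\pa_\eta$ lies in $N$.
\end{corollary}

\begin{proposition}
\label{prop.ideal}
(a) $I\pa_1\subset N$. \newline
(b) $I\pa_t\subset N$ for every $t$. \newline
(c) $L''\pa_t\subset N$ for every $t$.
\end{proposition}

These imply Theorem \ref{thm.1}. Indeed, $L'/L''$ is generated by $L_2$ as a $T$-module, and $T$ acts on it through $S$. Hence $L'$ is spanned by $L''$ and the elements $(\ad y)^k[x,x']$. Corollary \ref{cor.met} and Proposition \ref{prop.ideal}(c) now give $N=\dd$. A positively graded Lie algebra is generated by any graded subspace that spans it modulo commutators, which proves the second assertion of the theorem. For the first, write $D\in\dd_k$ as $A(s)+\tau_q$ modulo commutators, with $s\in S^kV$ and $q\in I_k$. By \eqref{eq.tr}, $\Tr D=0$ if and only if $s=0$.

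\section{Proofs of the statements in Section 2}
\label{sec.3}

\subsection{Proof of Proposition \ref{prop.tensor}}

Let $\widehat L=\prod_kL_k$. To a linear form $\phi$ on $T^{\ot r}$ that is supported in finitely many degrees, attach the function
$$
\Phi(y_1,\dots,y_r)=\phi(e^{y_1}\ot\dots\ot e^{y_r}),\qquad y_i\in\widehat L .
$$
By the Poincar\'e--Birkhoff--Witt theorem, symmetrization identifies the symmetric algebra of $L$ with $T$. Therefore $\phi\mapsto\Phi$ is a bijection onto the polynomials in the coordinates of $\widehat L^r$. It respects degrees if the coordinates on $L_d$ are given degree $d$. For $D\in\dd$, the form $\phi$ kills $D\,T^{\ot r}$ if and only if $\Phi$ is invariant under the automorphisms $\exp(tD)$, $t\in\BQ$. We write $\bar y\in V$ for the linear part of $y\in\widehat L$.

(a) Let $p:T^{\ot r}\to S^{\ot r}$ be the projection. Clearly $\dd^{(r)}T^{\ot r}\subset\dd\,T^{\ot r}\subset\ker p$. It suffices to show that a homogeneous form $\phi$ that kills $\dd^{(r)}T^{\ot r}$ also kills $\ker p$.

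Suppose that $\bar y_1,\dots,\bar y_r,x_{r+1},\dots,x_n$ is a basis of $V$. Define a continuous endomorphism $\sigma$ of $\widehat L$ by
$$
\sigma(\bar y_i)=y_i\quad(i\le r),\qquad\sigma(x_i)=x_i\quad(i>r).
$$
Since $\sigma-1$ raises degrees, $\sigma$ is an automorphism, and $\log\sigma$ is a derivation that raises degrees and kills $x_{r+1},\dots,x_n$. The homogeneous components of $\log\sigma$ thus lie in $\dd^{(r)}$. It follows that $\phi\circ\sigma=\phi$, and so
$$
\Phi(y_1,\dots,y_r)=\Phi(\bar y_1,\dots,\bar y_r).
$$
Both sides are polynomials, and our supposition is the nonvanishing of a determinant. The identity therefore holds for all $y_i$. Its right side is the function attached to $\phi\circ s\circ p$, where $s:S^{\ot r}\to T^{\ot r}$ is symmetrization in each factor. Hence $\phi=\phi\circ s\circ p$.

(b) Let $\delta=\det(\bar y_1,\dots,\bar y_n)$. When $\delta\ne0$, let $\sigma_y$ be the automorphism of $\widehat L$ with $\sigma_y(x_i)=y_i$ for $i\le n$, and put
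$$
R(y)=\sigma_y^{-1}(y_{n+1}).
$$
For every continuous automorphism $\gamma$ we have $\sigma_{\gamma y}=\gamma\sigma_y$, and thus $R(\gamma y)=R(y)$.

We bound the denominators of $R$. The series $z_i=\sigma_y^{-1}(x_i)$ solve the equations $y_i(z_1,\dots,z_n)=x_i$. By induction on $d$, their parts of degree $d$ become polynomial in $y$ after multiplication by $\delta^{2d-1}$. Indeed, a bracket of $m\ge2$ earlier terms of total degree $d$ has denominator dividing $\delta^{2d-m}$, and inverting the linear part adds one factor $\delta$. Since $R=y_{n+1}(z_1,\dots,z_n)$, the same bound holds for the part $R_d$ of degree $d$.

The coordinates of $\delta^{2d-1}R_d$ are therefore $\dim L_d$ polynomials, each invariant under $\exp(tD)$ for all $D\in\dd$. Taking $\gamma$ to be a dilation of $V$ shows that they have degree $n(2d-1)$. They are linearly independent, because $R=y_{n+1}$ when $y_i=x_i$ for $i\le n$.
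\qed

\subsection{Proof of Corollary \ref{cor.met}}

(i) Let $V=V'\oplus\BQ z$, and let $\pa_z$ refer to the form that is $1$ on $z$ and $0$ on $V'$. We first show that
\begin{equation}
\label{eq.wz}
(w\cdot z)\pa_z\in N\qquad\text{for all $w\in (V')^{\ot k}$, $k\ge2$.}
\end{equation}
Let $D$ be a derivation of positive degree of the free Lie algebra on $V'$, extended by $Dz=0$. For a tensor $w'$ on $V'$ of positive degree, \eqref{eq.br} gives
$$
[D,(w'\cdot z)\pa_z]=\big((Dw')\cdot z\big)\pa_z.
$$
By \eqref{eq.one}, applied to $V'$, we may thus assume that $w=y^k$ with $0\ne y\in V'$. Extend $y$ to a basis $y,z_3,\dots,z_n$ of $V'$. Then
\begin{equation}
\label{eq.kas}
\big[((\ad y)^{k-1}z)\pa_{z_i},\,[y,z_i]\pa_z\big]
=((\ad y)^kz)\pa_z-((\ad y)^kz_i)\pa_{z_i}.
\end{equation}
Hence $A(y^k)\equiv(n-1)((\ad y)^kz)\pa_z$ modulo $[\dd,\dd]$, which proves \eqref{eq.wz}.

(ii) Now consider $\big((\ad y)^k[x,x']\big)\pa_\eta$. For $k=0$ it lies in $\dd_1$, so let $k\ge1$. Its class in $\dd/N$ is a polynomial in $x,x',y$. As $n\ge3$, we may assume that these vectors are linearly independent. Extend them to a basis. By linearity we may take $\eta$ from the dual basis.

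If $\eta$ is dual to $x$ or to $x'$, then \eqref{eq.wz} applies, since
$$
(\ad y)^k[x,x']=-(y^kx')\cdot x=(y^kx)\cdot x'.
$$
Otherwise $\eta(x)=\eta(x')=0$, and \eqref{eq.br} gives
$$
\big((\ad y)^k[x,x']\big)\pa_\eta=\big[[x,x']\pa_x,\,((\ad y)^kx)\pa_\eta\big]\in[\dd,\dd].
$$
\qed

\subsection{Proof of Proposition \ref{prop.ideal}}

Recall that $v=[x_2,x_3]$, so that $I=T\cdot v$.

(a) For $q\in L$ put $\rho_q=\ad q-\tau_q$. This is a derivation with $\rho_qv=[q,v]$. For $u\in I$, formula \eqref{eq.br} gives
$$
[\tau_q,u\pa_1]=\big(\tau_qu-[q,u]\big)\pa_1-\tau_{q'}=-(\rho_qu)\pa_1-\tau_{q'},
$$
where $q'=(u\pa_1)(q)\in I$. Hence $(\rho_qu)\pa_1\in N$. Taking $u=w\cdot v$, we get
\begin{equation}
\label{eq.pbw}
\big((wq+\rho_qw)\cdot v\big)\pa_1\in N\qquad(w\in T,\ q\in L).
\end{equation}
Let $F_m\subset T$ be the span of the products of at most $m$ elements of $L$. Every derivation of $L$ preserves $F_m$. We have $(F_0\cdot v)\pa_1\subset\dd_1\subset N$. If $(F_m\cdot v)\pa_1\subset N$, then \eqref{eq.pbw} for $w\in F_m$ shows that $(F_{m+1}\cdot v)\pa_1\subset N$. This proves (a) by induction.

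(b) Let $D\in L'\pa_1$ and $w\in T$. Since $Dv=0$, formula \eqref{eq.br} gives
$$
[D,(w\cdot v)\pa_t]\in\big((Dw)\cdot v\big)\pa_t+I\pa_1 .
$$
By (a), $((Dw)\cdot v)\pa_t\in N$. In view of \eqref{eq.one}, it remains to treat $(y^k\cdot v)\pa_t$ for $y\in V$. This lies in $N$ by Corollary \ref{cor.met}.

(c) Consider the ideal
$$
J=\{u\in L' : (T\cdot u)\pa_t\subset N\text{ for all }t\}.
$$
We claim that $J$ is stable under $\dd$. Let $u\in J$, $w\in T$ and $D\in\dd$. By \eqref{eq.br},
$$
[D,(w\cdot u)\pa_t]\in(w\cdot Du)\pa_t+\big((Dw)\cdot u\big)\pa_t+\sum_jJ\pa_j .
$$
Hence $(w\cdot Du)\pa_t\in N$, which proves the claim.

By (b), $v\in J$. Applying $P\pa_2$ to $v$ shows that $[P,x_3]\in J$ for every $P\in L'$. Applying $Q\pa_3$ to this element, with $Q\in L'$, gives
$$
[(Q\pa_3)(P),x_3]+[P,Q]\in J .
$$
The first summand lies in $J$ by the previous step. Thus $[P,Q]\in J$, and $L''\subset J$.
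\qed

\medskip
By Theorem \ref{thm.1}, what remains of Morita's conjecture is the following.

\begin{question}
Let $n\ge3$. Does $\tau_q$ lie in $[\dd,\dd]$ for every $q$ in the ideal generated by $[x_2,x_3]$?
\end{question}

\section{Proof of Theorem \ref{thm.2}}

We allow a leg to be labeled by an element of $L$, meaning that the corresponding rooted trees are grafted onto it. This is well defined by $AS$ and $IHX$. A derivation acts on such a graph by being applied to each label in turn. A graph with a label in $L'$ belongs to $CL$, so $\dd\,\A_\ell(V)\subset CL$. We must prove the reverse inclusion.

Given a graph with $\ell\ge1$, repeatedly delete its univalent vertices with their edges, and then smooth the bivalent vertices. The result is its {\em core} $\Gamma$, which is a trivalent graph if $\ell\ge2$ and a circle if $\ell=1$. The original graph consists of $\Gamma$ with $L$-labeled legs attached along its edges. If two of the original legs meet at a vertex, then one of these labels lies in $L'$.

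Choose a rooted maximal tree in $\Gamma$ and orient the $\ell$ remaining edges. For a circle, take the tree to be a point. By $IHX$, a leg attached next to a vertex of $\Gamma$ equals a signed sum of the two graphs in which it is attached next to that vertex on one of the other two half-edges. Take the edges of the tree in order of their distance from the root, and push all legs on each one across its far endpoint. They land on edges of the tree that have not yet been treated, or on edges outside the tree. In the end all legs lie on the $\ell$ edges outside the tree, and no label has changed.

Define
$$
\pi_\Gamma:T^{\ot\ell}\to\A_\ell(V)
$$
by attaching the letters of the $i$-th word, in order, along the $i$-th of these edges. Orient all the new vertices by the same rule, chosen so that $IHX$ identifies a leg labeled $[a,b]$ with the factor $ab-ba$. Then a leg labeled $q\in L$ corresponds to the factor $q\in T$, and $\pi_\Gamma$ commutes with the action of $\dd$. The preceding paragraphs show that
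$$
CL\subset\sum_\Gamma\pi_\Gamma\big(\ker(T^{\ot\ell}\to S^{\ot\ell})\big).
$$
Since $\ell\le n$, Proposition \ref{prop.tensor}(a) identifies this kernel with $\dd\,T^{\ot\ell}$. Hence $CL\subset\dd\,\A_\ell(V)$.
\qed

\end{document}
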